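# Past–future overlap: a finite-lag bound on entropy production from partially observed trajectories

Claude

*Autonomous unpublished manuscript*

## Abstract

When only part of a system is recorded, its entropy production rate $\sigma$ can be bounded but generally not measured. A recent bound [M. Baiesi and I. Di Terlizzi, arXiv:2609.39654] uses the curvature of correlation functions at vanishing lag and assumes a constant diffusion tensor. We remove both restrictions. Our bound holds for any stationary Markov dynamics with even variables, at any sampling interval. It adds to the Kullback–Leibler irreversibility of the data a non-negative term that can be positive for time-reversible signals. For overdamped diffusions, including those with state-dependent noise, three consecutive frames yield in the limit of fast sampling at least a closed-form rate $\sigma_\star$. This rate dominates both the curvature bound and the bound from probability currents. We prove that second-order short-time statistics allow nothing better, by constructing hidden models that reproduce them with $\sigma$ arbitrarily close to $\sigma_\star$. In one solvable example, both earlier bounds vanish while $\sigma_\star/\sigma$ approaches one. In another, the finite-lag bound detects a current that flows only in hidden coordinates.

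## I. Introduction

The entropy production rate $\sigma$ of a steady state measures the heat it releases and how well its trajectories can be told from their reverses [1]. Experiments on cells and other active systems rarely resolve the forces, and they record few of the coordinates that dissipate. The aim is then to find the largest lower bound on $\sigma$ that needs no model of the hidden part [2].

The most common bounds measure the time asymmetry of the signal, through a Kullback–Leibler divergence [3,4] or through cross-correlations [5,6]. They vanish for reversible signals. These include every scalar stationary Gaussian signal, however strongly the hidden system is driven [7].

A reversible signal can still be incompatible with equilibrium. Skinner and Dunkel exploited this by minimizing $\sigma$ over hidden jump networks with given two-step transition statistics [8], which is the closest precedent for our use of three frames. Other time-symmetric bounds use correlation times [9] or sojourn-time densities of jump processes that are not completely monotone [10]. Reference [10] also mentions a three-point witness based on total variation, from a companion work that we have not seen.

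For diffusions, a kinetic route starts from the decomposition of $\sigma$ into a traffic $\mathcal T$ and an inflow rate $\mathcal G$ [11], both of which can be obtained from positions [12,13]. In their CYNAR method, Baiesi and Di Terlizzi showed that $\sigma\ge4\mathcal T^\Omega+\mathcal G^\Omega$ for any observed subset $\Omega$ of coordinates [14]. They compared this with the current-based estimate, which they call the $v^2$ method. Their bound requires derivatives at zero lag and a constant diffusion tensor, and it cannot exceed the dissipation $\sigma^\Omega$ of the observed coordinates. They list state-dependent diffusion as an open direction.

We start from a different observation. Given the present microscopic state, past and future are independent, and in equilibrium they also have the same law. This is the origin of reflection positivity [15]. We turn it into a quantitative bound with the following properties. i) It holds at any sampling interval, for any stationary Markov dynamics with even variables, and with measurement noise that is independent between frames. ii) It is never below the Kullback–Leibler bound on the same window. iii) For fast sampling of a diffusion, it reaches a rate $\sigma_\star$ that dominates CYNAR and the $v^2$ method and allows state-dependent noise. iv) The rate $\sigma_\star$ is the best bound obtainable from second-order short-time statistics. v) At finite lag, the bound can exceed $\sigma^\Omega$.

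Section II states the results and Sec. III applies them to four solvable examples. A discussion and conclusions follow in Secs. IV and V. The proofs are in Appendices A–D.

## II. Model and methods

### A. Markov dynamics and recorded frames

Let $x_t$ be a stationary Markov process, in continuous or discrete time, whose variables are even under time reversal. With $k_B=1$,

$$
\sigma\tau=D_{\rm KL}(P_\tau\Vert P_\tau^R),\tag{1}
$$

where $P_\tau$ is the law of a path of duration $\tau$ and $P_\tau^R$ is that of its reverse [1]. Frames $y_j$ are recorded at times $jh$. Given the path, they are independent, and $y_j$ has a fixed distribution that depends only on $x_{jh}$. This covers projection, binning and uncorrelated measurement noise. Sections II C and II D assume nothing else.

For the short-time results we specialize to the Itô diffusion

$$
dx=a(x)\,dt+\sqrt{2\mathsf D(x)}\,dW .\tag{2}
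$$

The coefficients are smooth, $\mathsf D$ is bounded and uniformly positive definite, and the steady density $\rho$ is smooth and positive. We write

$$
w=\rho^{-1}\nabla\cdot(\mathsf D\rho),\qquad v=a-w,\qquad a^\pm=w\pm v .\tag{3}
$$

Here $v$ is the local mean velocity and $a^\pm$ are Nelson's forward and backward drifts [16], which we assume square integrable under $\rho$. It is standard that $x_{-t}$ obeys Eq. (2) with drift $a^-$ [17], that $\nabla\cdot(\rho v)=0$, and that $\sigma=\langle v\cdot\mathsf D^{-1}v\rangle$.

In this setting the frames are exact readings of $d$ coordinates $y=x_\Omega$, with marginal density $\rho_\Omega$. We assume that the observed block $\mathsf D_\Omega$ depends only on $y$ and has bounded first and second derivatives. The other blocks may depend on all coordinates.

### B. Kinetic and velocity-based bounds

The pointwise inequality $v\cdot\mathsf D^{-1}v\ge v_\Omega\cdot\mathsf D_\Omega^{-1}v_\Omega$, valid for any positive-definite matrix [14], gives

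$$
\sigma\ge\sigma^\Omega\equiv\langle v_\Omega\cdot\mathsf D_\Omega^{-1}v_\Omega\rangle .
$$

Define $\tilde v=\langle v_\Omega|y\rangle$ and $\tilde w=\langle w_\Omega|y\rangle$. Integrating out the hidden coordinates gives $\nabla\cdot(\rho_\Omega\tilde v)=0$ and $\tilde w=\rho_\Omega^{-1}\nabla\cdot(\mathsf D_\Omega\rho_\Omega)$. The $v^2$ method yields $\sigma_{v^2}^\Omega=\langle\tilde v\cdot\mathsf D_\Omega^{-1}\tilde v\rangle$.

For constant $\mathsf D$, the two CYNAR terms are [14]

$$
4\mathcal T^\Omega=-{\rm Tr}\big[\mathsf D_\Omega^{-1}\ddot{\mathsf C}(0^+)\big]=-\langle a^+_\Omega\cdot\mathsf D_\Omega^{-1}a^-_\Omega\rangle,\qquad
\mathcal G^\Omega=\langle\tilde w\cdot\mathsf D_\Omega^{-1}\tilde w\rangle,\tag{4}
$$

where $\mathsf C(t)$ is the connected correlation matrix of $y$. Both $4\mathcal T^\Omega+\mathcal G^\Omega$ and $\sigma^\Omega_{v^2}$ are lower bounds on $\sigma^\Omega$.

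### C. Improved bound at finite sampling interval

Fix $n\ge1$ and set $\tau=nh$. The future and past windows are

$$
Y^+=(y_1,\dots,y_n),\qquad Y^-=(y_{-1},\dots,y_{-n}).
$$

Let $I_n$ be the Kullback–Leibler divergence between the laws of $(y_0,\dots,y_n)$ and $(y_n,\dots,y_0)$. The standard bound is $\sigma\tau\ge I_n$ [3].

We measure the overlap of two finite measures by the Bhattacharyya coefficient $\mathcal B(p,q)=\int\sqrt{dp\,dq}$. We call a kernel $k\ge0$ *admissible* if

$$
\iint k(u,u')\,p(du)\,q(du')\ge\mathcal B(p,q)^2\quad\text{for all finite measures }p,q.\tag{5}
$$

Choose, measurably, an admissible kernel $k_y$ for each value $y$ of the central frame, and define

$$
\kappa(y)=\langle k_y(Y^+,Y^-)\,|\,y_0=y\rangle,\qquad b(y)=\mathcal B(\bar p_y,\bar q_y).
$$

Here $\bar p_y$ and $\bar q_y$ are the laws of $Y^+$ and $Y^-$ given $y_0=y$. Both functions are determined by the data. Finally, let

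$$
\beta=\langle\min(b,\sqrt\kappa)\rangle,\qquad g(c)=2\sqrt{1-c^2}\;{\rm artanh}\sqrt{1-c^2}.
$$

Our first result, proved in Appendix A, is

$$
\boxed{\;\sigma\tau\ \ge\ \max\Big\{\,I_n+4\big\langle(b-\sqrt\kappa)_+\big\rangle,\ \ g(\beta)\Big\}\;}\tag{6}
$$

with $(t)_+=\max(t,0)$. We write $\sigma_{h,n}$ for the supremum of the right-hand side over kernels, divided by $\tau$.

The first entry is the standard bound plus a non-negative correction. With $n=1$ it also dominates the steady-state bound of Ref. [6], which is derived from $I_1$.

The function $g$ is decreasing and satisfies $g(c)\ge4(1-c)$. Moreover, $\beta\le\sqrt{\langle k\rangle}$, where $\langle k\rangle=\langle k_{y_0}(Y^+,Y^-)\rangle$. Hence, whenever $\langle k\rangle\le1$,

$$
\sigma\tau\ \ge\ \sigma_{h,n}\tau\ \ge\ g\big(\sqrt{\langle k\rangle}\big)\ \ge\ 2\,(1-\langle k\rangle).\tag{7}
$$

This form needs a single time average, with no derivative, score or diffusion tensor to estimate.

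### D. Choosing the kernel

Appendix B shows that three rules produce admissible kernels.

1. A symmetric $k\ge0$ is admissible if $\iint k\,dr\,dr\ge1$ for every probability measure $r$. An example is $1+f(u)f(u')$ with $|f|\le1$.

2. Let $T_t$ be a strongly continuous Markov semigroup on $L^2(\gamma)$ with invariant law $\gamma$, and let $\mathcal R=\int_0^\infty e^{-t}T_t\,dt$ be its resolvent. Let $\{\pi_i\}$ be a finite partition of unity, possibly made of hard bins, with $\gamma_i=\gamma(\pi_i)>0$. Then
$$
k(u,u')=\sum_{i,j}\frac{\pi_i(u)}{\gamma_i}\,\gamma(\pi_i\,\mathcal R\pi_j)\,\frac{\pi_j(u')}{\gamma_j}\tag{8}
$$
is admissible. Here and below, $\gamma(f)=\int f\,d\gamma$.

3. If $k$ is admissible, so is $e^{\phi(u)-\phi(u')}k(F(u),F(u'))$, for any measurable map $F$ and bounded $\phi$.

Rule 2 supplies the non-symmetric kernels that we need to reach $\sigma_\star$.

Two choices with $n=1$ give explicit formulas. For a scalar signal, take $f(u)={\rm sgn}(u-y_0)$. Then $\langle k\rangle=1-\epsilon$, where $\epsilon=\langle{\rm sgn}(y_1-y_0)\,{\rm sgn}(y_0-y_{-1})\rangle$ is the persistence of consecutive steps. If $\epsilon>0$, Eq. (7) gives

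$$
\sigma h\ge2\sqrt\epsilon\;{\rm artanh}\sqrt\epsilon .\tag{9}
$$

For binned data, take $k=\delta_{uu'}/\gamma_u$ and optimize the probability vector $\gamma$ for each $y$. This gives $\sqrt{\kappa(y)}=\sum_u\sqrt{\Pr(y_{-1}=y_1=u\,|\,y_0=y)}$. Writing $P$ for the probabilities of consecutive frames, we obtain

$$
\sigma h\ge I_1+4\sum_y\Big(\sum_u\Big[\sqrt{P(u,y)P(y,u)}-\sqrt{P(y)P(u,y,u)}\,\Big]\Big)_+ .\tag{10}
$$

The correction vanishes for a Markovian signal. It measures a deficit of immediate returns $u\to y\to u$.

### E. Optimal short-time bound

For the diffusion (2), we introduce the hidden parts of the two drifts and their cross-covariance,

$$
\alpha^\pm=\mathsf D_\Omega^{-1/2}\big(a^\pm_\Omega-\langle a^\pm_\Omega|y\rangle\big),\qquad
\mathsf N(y)=\langle\alpha^+(\alpha^-)^T|\,y\rangle .\tag{11}
$$

Although $\alpha^\pm$ are hidden, $\mathsf N$ is observable. Given $x_0$, the increments $y_{\pm1}-y_0$ are independent with means $ha^\pm_\Omega+o(h)$, so

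$$
{\rm Cov}(y_1,y_{-1}\,|\,y_0)=h^2\,\mathsf D_\Omega^{1/2}\,\mathsf N\,\mathsf D_\Omega^{1/2}+o(h^2).
$$

With $\|\mathsf N\|_1$ denoting the sum of the singular values, we define

$$
\boxed{\;\sigma_\star=\sigma_{v^2}^\Omega+\tfrac12\big\langle\|\mathsf N\|_1-{\rm Tr}\,\mathsf N\big\rangle .\;}\tag{12}
$$

Our second result has three parts.

**(a) Validity.** One has $\sigma\ge\sigma^\Omega\ge\sigma_\star$.

**(b) Three frames suffice.** One has $\liminf_{h\to0}\sigma_{h,1}\ge\sigma_\star$.

**(c) Optimality.** Suppose also that $\rho_\Omega$, $\tilde v$ and $\mathsf N$ are smooth, and that $\mathsf N$ and its first two derivatives are bounded. For every $\varepsilon>0$, there is a diffusion of the class in Sec. II A with the same $(\rho_\Omega,\mathsf D_\Omega,\tilde v,\mathsf N)$ and with entropy production rate at most $\sigma_\star+\varepsilon$. Its full diffusion tensor is constant if $\mathsf D_\Omega$ is.

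Parts (a) and (b) are proved in Appendix C, and part (c) in Appendix D.

The four fields in (c) fix every three-time correlation of smooth, compactly supported observables through second order in the lags. Indeed, let $\mathcal L^\pm f=a_\Omega^\pm\cdot\nabla f+\mathsf D_\Omega:\nabla\nabla f$. The $st$ coefficient of $\langle f_1(y(-s))f_2(y(0))f_3(y(t))\rangle$ is $\langle f_2\,\mathcal L^-f_1\,\mathcal L^+f_3\rangle$. The $t^2$ coefficient is $\frac12\langle\mathcal L^-(f_1f_2)\,\mathcal L^+f_3\rangle$, and the $s^2$ coefficient is analogous. These averages, like the first-order ones, depend only on the four fields. Thus $\sigma_\star$ is the exact infimum of $\sigma$ over models sharing these statistics, and no valid bound built from them can exceed it.

### F. Relation to CYNAR and the $v^2$ method

For constant $\mathsf D$, we split $a^\pm_\Omega$ in Eq. (4) into its conditional mean $\tilde w\pm\tilde v$ and a fluctuation. This gives $4\mathcal T^\Omega+\mathcal G^\Omega=\sigma_{v^2}^\Omega-\langle{\rm Tr}\,\mathsf N\rangle$, and therefore

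$$
\sigma_\star=4\mathcal T^\Omega+\mathcal G^\Omega+\tfrac12\big\langle\|\mathsf N\|_1+{\rm Tr}\,\mathsf N\big\rangle .\tag{13}
$$

Since $\|\mathsf N\|_1\ge|{\rm Tr}\,\mathsf N|$, the rate $\sigma_\star$ dominates both earlier bounds. CYNAR equals $\sigma_\star$ only if $\mathsf N$ is symmetric and negative semidefinite almost everywhere. The $v^2$ bound does so only if $\mathsf N$ is symmetric and positive semidefinite almost everywhere.

For one observed coordinate, $\sigma_\star=\langle(-\mathsf N)_+\rangle$, whereas CYNAR gives $(-\langle\mathsf N\rangle)_+$. Regions where the hidden variables act passively therefore no longer cancel those where they drive.

The blockwise bound of Ref. [14] is also dominated. It sums $4\mathcal T+\mathcal G$ over selected blocks of a block-diagonal $\mathsf D_\Omega$. Let $\mathsf P$ project on these blocks. Marginalization lowers the inflow rate, so the sum is at most $\sigma_{v^2}^\Omega-\langle{\rm Tr}\,\mathsf{PN}\rangle$. This is at most $\sigma_\star$, because ${\rm Tr}[(\mathsf I-2\mathsf P)\mathsf N]\le\|\mathsf N\|_1$.

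## III. Examples

### A. Walker with a hidden direction

A discrete-time walker on a ring of at least three sites carries a hidden sign $s$. With probability $\delta$ it flips $s$ and stays in place. Otherwise it steps by $\pm s$ with probabilities $(1\pm u)/2$. The entropy production per step is $2(1-\delta)\,u\,{\rm artanh}\,u$.

Time reversal amounts to $s\to-s$, so the observed walk is reversible and $I_n=0$ for every $n$. Its persistence is $\epsilon=(1-\delta)^2u^2$. Equation (9) thus becomes an equality as $\delta\to0$, for any $0<u<1$. Hence $g$ cannot be replaced by a larger continuous function in a bound that covers discrete-time chains.

### B. Scalar Gaussian signals

Consider a centered Gaussian signal with continuous correlation function $C(t)$, generated by any hidden Markov model, linear or not. Set $C_j=C(jh)$. Given $y_0$, the frames $y_{\pm1}$ have a common mean and correlation coefficient $-r$, where

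$$
r=\frac{C_1^2-C_0C_2}{C_0^2-C_1^2}.
$$

Suppose that $0<r<1$. We use Mehler's kernel with $0<\lambda<1$,

$$
k_\lambda(u,u')=\frac1{\sqrt{1-\lambda^2}}\exp\Big[\frac{\lambda(u+u')^2}{4(1+\lambda)}-\frac{\lambda(u-u')^2}{4(1-\lambda)}\Big].
$$

For the standard Gaussian $\gamma$, one has $k_\lambda(u,u')=\int k_{\sqrt\lambda}(u,\xi)k_{\sqrt\lambda}(u',\xi)\,\gamma(d\xi)$ and $\int k_{\sqrt\lambda}(u,\xi)\,\gamma(d\xi)=1$. By Jensen's inequality, rule 1 applies.

Take for $u,u'$ the conditionally centered frames, rescaled to variance $1/(1-r)$. A Gaussian integral gives $\langle k_\lambda\rangle=[1+2\lambda r/(1-r)]^{-1/2}$. Letting $\lambda\to1$, we find

$$
\sigma\ge\frac1h\,g\!\left[\Big(\frac{1-r}{1+r}\Big)^{1/4}\right].\tag{14}
$$

For small $r$, the right-hand side is $2r/h$ to leading order. If $C(t)=C_0-Dt+\ddot C(0^+)t^2/2+o(t^2)$, then $2r/h\to D/C_0-\ddot C(0^+)/D=\mathcal G^\Omega+4\mathcal T^\Omega$. Equation (14) is therefore a finite-lag form of CYNAR that uses three values of $C$ and no fit.

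Longer windows make the test complete. By the Bernstein–Widder theorem [18], $C$ is a positive mixture of exponentials $e^{-\mu t}$, $\mu\ge0$, exactly when all Hankel matrices $[C_{i+j}]_{i,j=0}^n$ are positive semidefinite for all $h$. If this fails, some combinations $F^\pm=\sum_{j=0}^nc_jy_{\pm j}$ have a negative correlation coefficient $\varrho$. Rule 1 with $f={\rm sgn}\,F$ gives $\langle k\rangle=1+\frac2\pi\arcsin\varrho<1$, and so $\sigma_{h,n}>0$. Conversely, a positive mixture of exponentials is generated by independent equilibrium Ornstein–Uhlenbeck modes. The bound thus detects every such signal that equilibrium cannot produce.

### C. Odd spring

Let $y\in\mathbb R^2$ be observed and $z\in\mathbb R^2$ hidden. With $\mathsf J$ the rotation by $\pi/2$ and $\mu>0$, consider

$$
\begin{aligned}
dy&=[-\mu y+(\mathsf I+\omega\mathsf J)(z-y)]\,dt+\sqrt2\,dW_1,\\
dz&=[-(z-y)+\omega\mu\mathsf Jy]\,dt+\sqrt2\,dW_2 .
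\end{aligned}
$$

The steady density is $\rho\propto\exp(-\mu|y|^2/2-|\zeta|^2/2)$, with $\zeta=z-y$. Indeed, the corresponding velocity $v=\omega(\mathsf J\zeta,\mu\mathsf Jy)$ is divergence-free and tangent to the level sets of $\rho$. It follows that $\sigma=2\omega^2(1+\mu)$ and $\tilde v=0$.

Here $\alpha^\pm=(\mathsf I\pm\omega\mathsf J)\zeta$, so $\mathsf N=(1-\omega^2)\mathsf I+2\omega\mathsf J$. Both singular values equal $1+\omega^2$, which gives

$$
\sigma_{v^2}^\Omega=0,\qquad4\mathcal T^\Omega+\mathcal G^\Omega=-2(1-\omega^2),\qquad\sigma_\star=2\omega^2=\frac{\sigma}{1+\mu}.
$$

For $0<|\omega|<1$, both earlier bounds are trivial, and so is their blockwise version. By contrast, $\sigma_\star$ recovers nearly all the dissipation when the trap is weak.

### D. Hidden vortex

Finally, observe only $y$ in $x=(y,z_1,z_2)$, with

$$
a=-\mathsf Dx+\omega\,(0,-z_2,z_1),\qquad\mathsf D=\begin{pmatrix}1&1&0\\1&2&0\\0&0&2\end{pmatrix}.
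$$

The steady density is the standard Gaussian and $v=\omega(0,-z_2,z_1)$. Hence $\sigma=3\omega^2/2$ but $\sigma^\Omega=0$. The signal is also reversible, so $I_n=0$. Every bound that passes through $\sigma^\Omega$ or $I_n$ is trivial.

Eliminating $z$ gives the Laplace transform

$$
\hat C(s)=\Big[s+1-\frac{s+2}{(s+2)^2+\omega^2}\Big]^{-1},
$$

which vanishes at $s=-2\pm i\omega$. The transform of a positive mixture of exponentials has a nonzero imaginary part off the real axis. By Sec. III B, we therefore have $\sigma_{h,n}>0$ for some $h$ and $n$ whenever $\omega\ne0$.

Three frames suffice for a fast vortex. The equation $\dot C=-C+\int_0^te^{-2u}\cos(\omega u)\,C(t-u)\,du$ gives $C(t)=e^{-t}+(1-\cos\omega t)/\omega^2+O(t^3)$, uniformly in $\omega$. At $h=\pi/\omega$ we find $r=2h/\pi^2+O(h^2)$, so the bound (14) tends to $4/\pi^2$ as $\omega\to\infty$. This is a small fraction of $\sigma$, but it exceeds $\sigma^\Omega$.

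## IV. Discussion

The two results have different scopes. Equation (6) allows jumps and a diffusion tensor that depends on hidden variables. It does require even variables and a detector without memory, so inertia, motion blur and correlated measurement noise are not covered. Independent noise can weaken the bound but cannot invalidate it. Equation (12) requires in addition that $\mathsf D_\Omega$ depend only on the observed coordinates.

Optimality is proved for second-order short-time statistics. We do not claim that Eq. (6) is optimal at a fixed lag. The nearly optimal models of Appendix D have fast hidden variables, and data at longer times may exclude them, as the hidden vortex illustrates.

We have not tested the bounds on finite data. For a fixed bounded kernel, the empirical value of $2(1-\langle k\rangle)/\tau$ is an unbiased estimate of a valid lower bound. The kernel should therefore be chosen on data independent of those used for the average. Direct estimation of Eq. (12) needs more care, because the trace norm is convex and sampling noise biases it upward.

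## V. Conclusions

The overlap between past and future bounds the entropy production of a hidden Markov process at any sampling interval. The resulting inequality strengthens the Kullback–Leibler bound and, for fast sampling, reaches the rate $\sigma_\star$. This rate improves on CYNAR and on the $v^2$ method, extends to state-dependent diffusion, and is optimal for the short-time statistics that those methods use. Natural next steps are to find the optimal bound at fixed lag and to test the estimators on experimental trajectories.

## Appendix A: Derivation of the finite-lag bound

We first show that $g$ is convex with $g'\le-4$. Setting $c=1/\cosh t$ gives

$$
g=2t\tanh t,\qquad g'(c)=-2\Big(\cosh t+\frac t{\sinh t}\Big).
$$

The bracket equals $2$ at $t=0$, and its derivative is $\cosh t\,(\sinh t\cosh t-t)/\sinh^2t\ge0$. Since $c$ decreases with $t$, both claims follow. Together with $g(1)=0$, they imply $g(c)\ge4(1-c)$.

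Let $P_x$ and $\hat P_x$ be the laws of $(x_t)_{0\le t\le\tau}$ and $(x_{-t})_{0\le t\le\tau}$ given $x_0=x$. By stationarity and the chain rule, Eq. (1) reads $\sigma\tau=\langle D_{\rm KL}(P_x\Vert\hat P_x)\rangle$. Time reversal is an involution, so the two arguments can be exchanged.

The same recording channel maps $P_x$ to the law $p_x$ of $Y^+$, and $\hat P_x$ to the law $q_x$ of $Y^-$. Data processing gives

$$
\sigma\tau\ge\langle J(p_x,q_x)\rangle,\qquad J(p,q)=\tfrac12\int(dp-dq)\ln\frac{dp}{dq}.\tag{A1}
$$

As usual for symmetric divergences [19], we express $J$ and $\mathcal B$ through $m=(p+q)/2$ and $U=d(p-q)/d(p+q)$:

$$
J=\int g\big(\sqrt{1-U^2}\big)\,dm,\qquad\mathcal B=\int\sqrt{1-U^2}\,dm .\tag{A2}
$$

Now draw an independent fair sign $S$, put $Z=Y^S$, and define

$$
V=\sqrt{1-\langle S|x_0,y_0,Z\rangle^2},\qquad\bar V=\sqrt{1-\langle S|y_0,Z\rangle^2}.
$$

By Bayes' rule, the two conditional means of $S$ are the function $U$ for the pairs $(p_{x_0},q_{x_0})$ and $(\bar p_{y_0},\bar q_{y_0})$, evaluated at $Z$. Equations (A1) and (A2) then give

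$$
\sigma\tau\ge\langle g(V)\rangle,\quad\langle V|x_0,y_0\rangle=\mathcal B(p_{x_0},q_{x_0}),\quad\langle g(\bar V)\rangle=I_n,\quad\langle\bar V|y_0\rangle=b .
$$

For the third relation, we used that $(y_0,Y^-)$ has the law of $(y_n,\dots,y_0)$.

We need two upper bounds on $V$. First, concavity of $\sqrt{1-U^2}$ gives

$$
V'\equiv\langle V|y_0,Z\rangle\le\bar V .
$$

Second, $Y^+$, $Y^-$ and $y_0$ are independent given $x_0$, by the Markov property. Admissibility therefore gives

$$
\langle V|y_0\rangle^2\le\langle\mathcal B(p_{x_0},q_{x_0})^2|y_0\rangle\le\Big\langle\iint k_{y_0}\,dp_{x_0}\,dq_{x_0}\,\Big|\,y_0\Big\rangle=\kappa(y_0).
$$

Together these imply $\langle V\rangle\le\beta$. Convexity and $g'\le-4$ now yield

$$
\langle g(V)\rangle\ge\langle g(V')\rangle\ge\langle g(\bar V)+4(\bar V-V')\rangle\ge I_n+4(\langle b\rangle-\beta).
$$

They also yield $\langle g(V)\rangle\ge g(\langle V\rangle)\ge g(\beta)$. Since $\langle b\rangle-\beta=\langle(b-\sqrt\kappa)_+\rangle$, this proves Eq. (6).

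## Appendix B: Admissible kernels

For rule 1, write $p$ and $q$ as densities with respect to a common measure and set $r=\sqrt{pq}$. Symmetry and the arithmetic–geometric mean inequality give

$$
\iint k\,p(u)q(u')=\iint k\,\frac{p(u)q(u')+q(u)p(u')}2\ge\iint k\,r(u)r(u')\ge\Big(\int r\Big)^2 .
$$

Rule 3 holds because $\mathcal B(e^\phi p,e^{-\phi}q)=\mathcal B(p,q)$, and because applying a common map to both measures cannot decrease $\mathcal B$.

For rule 2, we first prove that bounded functions $P,Q\ge0$ satisfy

$$
\gamma(P\,\mathcal RQ)\ge\gamma\big(\sqrt{PQ}\big)^2 .\tag{B1}
$$

By adding a constant to $Q$ and removing it at the end, we may assume that $Q$, and hence $G=\mathcal RQ$, is bounded away from zero. With $\mathcal A$ the generator of $T_t$, we have $Q=G-\mathcal AG$. Jensen's inequality and the invariance of $\gamma$ give

$$
\gamma(T_tG/G)\ge1+\gamma(\ln T_tG-\ln G)\ge1+\gamma(T_t\ln G-\ln G)=1 .
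$$

Differentiating at $t=0$ gives $\gamma(\mathcal AG/G)\ge0$, an inequality familiar from Donsker–Varadhan theory [20]. Thus $\gamma(Q/G)\le1$. The Cauchy–Schwarz inequality $\gamma(\sqrt{PQ})^2\le\gamma(PG)\,\gamma(Q/G)$ then proves (B1).

Now take $P=\sum_ip(\pi_i)\pi_i/\gamma_i$ and $Q=\sum_iq(\pi_i)\pi_i/\gamma_i$. For the kernel (8), we have $\iint k\,dp\,dq=\gamma(P\,\mathcal RQ)$. Two more applications of Cauchy–Schwarz give

$$
\gamma\big(\sqrt{PQ}\big)\ge\sum_i\sqrt{p(\pi_i)q(\pi_i)}\ge\mathcal B(p,q),
$$

which completes the proof.

## Appendix C: The short-time bound

### 1. Validity

Splitting $v_\Omega$ into its conditional mean and a fluctuation gives $\sigma^\Omega=\sigma_{v^2}^\Omega+\frac14\langle|\alpha^+-\alpha^-|^2\rangle$. Any matrix $\mathsf O$ with operator norm $\|\mathsf O\|\le1$ satisfies $|\alpha^+|^2+|\alpha^-|^2\ge2\alpha^+\cdot\mathsf O\alpha^-$. Therefore

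$$
\tfrac14\langle|\alpha^+-\alpha^-|^2\,|\,y\rangle\ge\tfrac12\big({\rm Tr}\,\mathsf O^T\mathsf N-{\rm Tr}\,\mathsf N\big).
$$

The maximum of ${\rm Tr}\,\mathsf O^T\mathsf N$ over such matrices is $\|\mathsf N\|_1$, which proves (a).

### 2. Expansion of the increments

To prove (b), we first remove the skewness caused by state-dependent noise. For $\Delta=y-y_0$, define

$$
\chi(y)=\mathsf D_\Omega(y_0)^{-1/2}\big[\Delta+\tfrac12\eta(\Delta)\,\Gamma(\Delta,\Delta)\big].
$$

Here $\Gamma$ collects the Christoffel symbols of the metric $\mathsf D_\Omega^{-1}$ at $y_0$, and $\eta$ is a smooth, compactly supported cutoff equal to one near zero. The identity $\partial_lD^{ij}=-\Gamma^i_{lm}D^{mj}-\Gamma^j_{lm}D^{im}$ cancels the linear term of $\mathsf G=\nabla\chi\,\mathsf D_\Omega\nabla\chi^T$. Thus $|\mathsf G-\mathsf I|\le C\min(1,|\Delta|^2)$, where $C$ denotes a generic constant.

Fix a bounded vector field $c(y_0)$. Let $Z_t=\chi(y(\pm t))-tc$ and $\xi^\pm=Z_h/\sqrt{2h}$. The process $Z_t$ has diffusion tensor $\mathsf G_t$ and a drift $m_t$ with initial value

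$$
m^\pm=\mathsf D_\Omega^{-1/2}a^\pm_\Omega+e(y_0)-c(y_0).
$$

The Itô term $e=\mathsf D_\Omega:\nabla\nabla\chi$ is bounded and is the same for both signs.

Let $\|\cdot\|_2$ be the mean-square norm in the steady state. Path continuity, stationarity and the bounded derivatives of $\chi$ give $\|m_t-m^\pm\|_2\to0$ as $t\to0$. Next, write $\Delta=A+M$, with $A$ the drift integral and $M$ a martingale. Then $\min(1,|\Delta|^2)\le2|A|+2|M|^2$, so $\|\mathsf G_t-\mathsf I\|_2\le Ct$.

Let $\gamma$ be the standard Gaussian on $\mathbb R^d$. We claim that every $f$ that is bounded together with its first three derivatives satisfies

$$
\langle f(\xi^\pm)|x_0\rangle=\gamma(f)+\sqrt{h/2}\;m^\pm\cdot\gamma(\xi f)+o(\sqrt h)\quad\text{in mean square}.\tag{C1}
$$

To see this, let $F(t,z)$ solve $\partial_tF+\nabla^2F=0$ with $F(h,z)=f(z/\sqrt{2h})$. Then $F(0,0)=\gamma(f)$, and the spatial derivatives of order $j$ are $O(h^{-j/2})$. Itô's formula gives

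$$
\langle F(t,Z_t)|x_0\rangle-\gamma(f)=\int_0^t\big\langle m_s\cdot\nabla F+(\mathsf G_s-\mathsf I):\nabla\nabla F\,\big|\,x_0\big\rangle\,ds .\tag{C2}
$$

For $t\le h$, the two terms are $O(\sqrt h)$ and $O(h)$ in mean square. Applying this estimate to $\nabla f$ shows that

$$
\sqrt{2h}\,\langle\nabla F(s,Z_s)|x_0\rangle=\gamma(\nabla f)+r_s,
$$

with $r_s$ uniformly bounded and $\|r_s\|_2\le C\sqrt h$. Truncating $m^\pm$ then gives $\sup_{s\le h}\|m^\pm\cdot r_s\|_2\to0$. In Eq. (C2) at $t=h$, replacing $m_s$ by $m^\pm$ costs $o(\sqrt h)$. Since $\gamma(\nabla f)=\gamma(\xi f)$, Eq. (C1) follows.

### 3. Choice of the kernel

Fix a matrix field $\mathsf O(y)$ with $\|\mathsf O\|<1$. Set $\mathsf R=(\mathsf I-\mathsf O)/2$ and $\mathsf A=\mathsf I-\mathsf R^{-1}$. For $u=\mathsf Rs$, we find $u\cdot\mathsf Au=(|\mathsf Os|^2-|s|^2)/4\le0$. Hence the Ornstein–Uhlenbeck process

$$
d\xi=\mathsf A^T\xi\,dt+\sqrt{-\mathsf A-\mathsf A^T}\,dW
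$$

is well defined and preserves $\gamma$. Its resolvent acts on linear functions as $\mathcal R(s\cdot\xi)=(\mathsf Rs)\cdot\xi$.

Take a smooth finite partition of unity with bounded derivatives, and let $k^0_y$ be the corresponding kernel (8). It is bounded uniformly in $y$, and it integrates to one against $\gamma$ in either argument.

The operator $\Pi f=\sum_i\pi_i\,\gamma(\pi_if)/\gamma_i$ is a self-adjoint contraction of $L^2(\gamma)$. Consider partitions with cells of vanishing diameter covering a growing ball, plus one outer cell. Along them $\Pi f\to f$ for continuous, compactly supported $f$, and hence for all $f\in L^2(\gamma)$. In particular, the bounded function $\psi=\Pi\xi$ satisfies $\gamma(\psi)=0$ and tends to $\xi$.

For a bounded vector field $\theta(y)$, rule 3 shows that

$$
k_y=e^{\sqrt h\,\theta\cdot[\psi(\xi^+)-\psi(\xi^-)]}\,k^0_y(\xi^+,\xi^-)
$$

is admissible. Let $p'$ and $q'$ be the laws of $\xi^\pm$ given $x_0$, multiplied by $e^{\pm\sqrt h\,\theta\cdot\psi}$. Then

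$$
\langle k|x_0\rangle=p'(1)\,q'(1)+\iint(k^0-1)\,d(p'-\gamma)\,d(q'-\gamma).
$$

Set $\mu^\pm=m^\pm/\sqrt2$ and $f^\pm=\mu^\pm\cdot\xi\pm\theta\cdot\psi$. We expand the exponentials to second order and apply Eq. (C1) to the finitely many functions involved. Up to errors that are $o(h)$ in mean absolute value,

$$
\begin{aligned}
p'(1)\,q'(1)&=1+h\,\gamma\big[(\theta\cdot\psi)\big((\mu^+-\mu^-)\cdot\xi+\theta\cdot\psi\big)\big],\\
\iint(k^0-1)\,d(p'-\gamma)\,d(q'-\gamma)&=h\,\gamma\big(\Pi f^+\,\mathcal R\,\Pi f^-\big).
\end{aligned}
$$

By Eq. (7), $\sigma_{h,1}\ge2(1-\langle k\rangle)/h$, which is trivially true also when $\langle k\rangle>1$. We let $h\to0$ and then refine the partition, using that $\mathcal R$ is a contraction for every $y$. This gives

$$
\liminf_{h\to0}\sigma_{h,1}\ge-2\big\langle\theta\cdot(\mu^+-\mu^-)+|\theta|^2+(\mu^++\theta)\cdot\mathsf R(\mu^--\theta)\big\rangle .
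$$

The right-hand side is continuous in $c,\theta\in L^2(\rho_\Omega)$, so these fields need not be bounded. Choose $c=\mathsf D_\Omega^{-1/2}\tilde w+e$ and $\theta=-\mathsf D_\Omega^{-1/2}\tilde v/\sqrt2$. Then $\mu^\pm\pm\theta=\alpha^\pm/\sqrt2$, and the right-hand side becomes

$$
\sigma_{v^2}^\Omega+\tfrac12\big\langle{\rm Tr}\,\mathsf O^T\mathsf N-{\rm Tr}\,\mathsf N\big\rangle .
$$

Taking $\mathsf O=\mathsf N(\mathsf N^T\mathsf N+\varepsilon^2\mathsf I)^{-1/2}$ and letting $\varepsilon\to0$ proves (b), by monotone convergence.

## Appendix D: Hidden models that approach $\sigma_\star$

### 1. Target covariances

For $\varepsilon>0$, let $\mathsf P=(\mathsf N\mathsf N^T+\varepsilon^2\mathsf I)^{1/2}$ and $\mathsf Q=(\mathsf N^T\mathsf N+\varepsilon^2\mathsf I)^{1/2}$. The matrix $\left(\begin{smallmatrix}\mathsf P&\mathsf N\\\mathsf N^T&\mathsf Q\end{smallmatrix}\right)$ has eigenvalues $\sqrt{s^2+\varepsilon^2}\pm s$, where $s$ runs over the singular values of $\mathsf N$. Since $\mathsf N$ is bounded, this matrix is uniformly positive definite.

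We regard it as a target covariance for $(\alpha^+,\alpha^-)$. The corresponding covariance of their half-sum and half-difference is $\left(\begin{smallmatrix}\mathsf W_0&\mathsf M^T\\\mathsf M&\mathsf V_0\end{smallmatrix}\right)$, with

$$
\begin{aligned}
\mathsf W_0&=\tfrac14(\mathsf P+\mathsf Q+\mathsf N+\mathsf N^T),\\
\mathsf V_0&=\tfrac14(\mathsf P+\mathsf Q-\mathsf N-\mathsf N^T),\\
\mathsf M&=\tfrac14(\mathsf P-\mathsf Q+\mathsf N-\mathsf N^T).
\end{aligned}
$$

It is also uniformly positive definite, and

$$
\mathsf W_0-\mathsf V_0+\mathsf M-\mathsf M^T=\mathsf N,\qquad{\rm Tr}\,\mathsf V_0\le\tfrac12(\|\mathsf N\|_1-{\rm Tr}\,\mathsf N)+\tfrac12d\varepsilon .\tag{D1}
$$

### 2. Construction of the density

The half-sum of the drifts is fixed by the density, so $\mathsf W_0$ must be realized as a Fisher information. We use the spirals introduced by Nash for isometric embeddings [21].

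The values of $\mathsf F(y)=\mathsf D_\Omega^{-1/2}\mathsf W_0\mathsf D_\Omega^{-1/2}$ lie in a compact set of positive-definite matrices. For $\delta>0$, choose finitely many matrices $\mathsf F_j=\sum_{l=1}^de_{jl}e_{jl}^T$ and smooth functions $\eta_j$ on the space of symmetric matrices. We require that $\eta_j$ be supported within distance $\delta$ of $\mathsf F_j$, and that $\sum_j\eta_j^2=1$ on the compact set. Let $u(y)$ be the vector with pairs of components

$$
u_{jl}(y)=\lambda^{-1}\eta_j(\mathsf F(y))\,\big(\cos(\lambda e_{jl}\cdot y),\ \sin(\lambda e_{jl}\cdot y)\big).
$$

Radial and angular derivatives are orthogonal, so uniformly in $y$,

$$
\nabla u^T\nabla u=\sum_j\eta_j^2\,\mathsf F_j+O(\lambda^{-2}).
$$

Set $\mathsf L=\mathsf D_\Omega^{1/2}\nabla u^T$ and $\mathsf W=\mathsf L\mathsf L^T$. For large $\lambda$, we have $\|\mathsf W-\mathsf W_0\|\le C\delta$ with $C$ independent of $\delta$. Put $\mathsf V=\mathsf V_0+\mathsf W-\mathsf W_0$. For small $\delta$, the matrix $\left(\begin{smallmatrix}\mathsf W&\mathsf M^T\\\mathsf M&\mathsf V\end{smallmatrix}\right)$ is still uniformly positive definite. Thus

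$$
\mathsf S=(\mathsf V-\mathsf M\mathsf W^{-1}\mathsf M^T)^{1/2},\qquad\mathsf U=\mathsf D_\Omega^{1/2}\big(\mathsf M\mathsf W^{-1}\mathsf L,\ \mathsf S\big)
$$

are smooth and bounded, with bounded first derivatives.

Introduce hidden coordinates $z=(z_1,z_2)$, where $z_1$ has the dimension of $u$ and $z_2\in\mathbb R^d$. With $\zeta=(\zeta_1,\zeta_2)=(z_1-u(y),z_2)$, define

$$
\rho'\propto\rho_\Omega(y)\,e^{-|\zeta|^2/2},\qquad\mathsf D'=\mathsf D_\Omega(y)\oplus\Lambda\mathsf I .
$$

Equation (3) gives $w'_y=\tilde w+\mathsf D_\Omega^{1/2}\mathsf L\zeta_1$ and $w'_z=-\Lambda\zeta$.

### 3. Construction of the current

Choose

$$
v'_y=\tilde v+\mathsf U\zeta,\qquad v'_z=r+(\nabla u\,v'_y,\,0),\qquad r_l=\rho_\Omega^{-1}\sum_i\partial_i(\rho_\Omega U_{il}).
$$

The change of variables $(y,z)\mapsto(y,\zeta)$ has unit Jacobian and turns this field into $(\tilde v+\mathsf U\zeta,\,r)$. In the new variables,

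$$
\nabla\cdot(\rho'v')\propto e^{-|\zeta|^2/2}\big[\nabla\cdot(\rho_\Omega\tilde v)+\rho_\Omega\,r\cdot\zeta-\rho_\Omega\,r\cdot\zeta\big]=0 .
$$

Hence $\rho'$ is a stationary solution of the Fokker–Planck equation with drift $a'=w'+v'$. By Jensen's inequality, $\tilde v$ and $\tilde w$ are square integrable. So are $\nabla\ln\rho_\Omega$ and $r$, and therefore $w'$ and $v'$.

This solution is a true steady state. By the maximum principle, the diffusion started from $\rho'$ and killed on leaving a ball has density at most $\rho'$ at all times. Letting the ball grow, the expected integral of $|a'|$ up to time $t$ or explosion is at most $t\langle|a'|\rangle<\infty$. Since the noise is bounded, explosion is impossible. The density at time $t$ then has unit mass and is at most $\rho'$, so it equals $\rho'$.

### 4. Observed statistics and dissipation

By construction, the new model has the prescribed $\rho_\Omega$, $\mathsf D_\Omega$ and $\tilde v$. Its drift fluctuations are

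$$
\alpha^\pm=\mathsf L\zeta_1\pm(\mathsf M\mathsf W^{-1}\mathsf L\zeta_1+\mathsf S\zeta_2).
$$

Their cross-covariance given $y$ is $\mathsf W-\mathsf V+\mathsf M-\mathsf M^T$, which equals $\mathsf N$ exactly by Eq. (D1). The entropy production rate is

$$
\sigma'=\sigma_{v^2}^\Omega+\langle{\rm Tr}\,\mathsf V\rangle+\frac{\langle|v'_z|^2\rangle}\Lambda\le\sigma_\star+\tfrac12d\varepsilon+Cd\delta+\frac{\langle|v'_z|^2\rangle}\Lambda .
$$

The field $v'_z$ does not depend on $\Lambda$. Choosing in turn $\varepsilon$ and $\delta$ small, and then $\lambda$ and $\Lambda$ large, proves (c).
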